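\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Problem}

\newcommand{\AO}{\mathrm{AO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\title{Gray codes for acyclic orientations of almost all graphs: \\ Parity is the only obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Since the work of Savage, Squire, and West in 1993, it has been an open problem for which graphs the acyclic orientations can be listed cyclically by reversing one arc at a time.
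The corresponding flip graph, which is the skeleton of the graphical zonotope, is bipartite, so its two partition classes must have the same size.
We prove that for almost all graphs this condition is also sufficient.
Specifically, if a graph has $n$ vertices, $n$ is large, and its independence number is at most~$n^{1/7}$, then the flip graph has a cycle through all vertices of its smaller partition class.
In particular, every such graph with an odd number of edges has a Hamiltonian zonotope.
Previous constructions apply to chordal graphs and other structured families, which make up a vanishing fraction of all graphs.
Our proof combines a partition of the flip graph into high-dimensional grids with a lower bound on its edge expansion, which we derive from the Hodge-Riemann relations for matroids.
\end{abstract}

\maketitle

\section{Introduction}

In 1973, Stanley~\cite{Sta73} discovered that the acyclic orientations of a graph are counted, up to sign, by its chromatic polynomial at~$-1$.
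Twenty years later, Savage, Squire, and West~\cite{SSW93} asked when they can be listed as a \emph{Gray code}, with consecutive orientations differing in a single arc.
For trees this is achieved by the binary reflected code, and for complete graphs by the Steinhaus-Johnson-Trotter algorithm.
The question thus interpolates between the two best known Gray codes; see~\cite{Mut23} for a survey of the area.

\subsection{Flip graphs and the parity obstruction}

Let $G=([n],E)$ be a simple graph, where $[n]:=\{1,\ldots,n\}$.
We write $\AO_G$ for the set of its acyclic orientations, $a(G):=|\AO_G|$ for their number, and $\alpha(G)$ for its independence number.
The \emph{flip graph}~$\Gamma_G$ has vertex set~$\AO_G$, and two orientations are adjacent if they differ in one arc.
It is the skeleton of the \emph{graphical zonotope} of~$G$~\cite{GZ83}, and in particular it is connected.
A cyclic Gray code is a Hamilton cycle in~$\Gamma_G$.

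The \emph{sign}~$\eps(D)$ of an orientation~$D$ is $+1$ if the number of arcs $u\to v$ with $u>v$ is even, and $-1$ otherwise.
For $U\seq\AO_G$ we put $\eps(U):=\sum_{D\in U}\eps(D)$.
The number
\[
\sigma(G):=|\eps(\AO_G)|
\]
is called the \emph{acyclic signature} of~$G$ in~\cite{MP26}.
Every flip changes the sign, so a cycle in~$\Gamma_G$ has at most $a(G)-\sigma(G)$ vertices.
Hence there is no Hamilton cycle unless $\sigma(G)=0$, which is the parity obstruction of~\cite{SSW93}.
If $|E|$ is odd, then reversing all arcs changes the sign, so $\sigma(G)=0$.

\subsection{From chordal graphs to arbitrary graphs}

Savage, Squire, and West constructed Hamilton cycles for chordal graphs, and they settled the cases of cycles, wheels, and ladders.
Cardinal, Hoang, Merino, Mi\v{c}ka, and M\"utze~\cite{CHMMM22} gave an efficient implementation of the chordal construction, and extended it to hypergraphs and lattice quotients.
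They also pointed out that no simple conditions on~$G$ are known for $\Gamma_G$ to be Hamiltonian.
The construction was later carried over to supersolvable hyperplane arrangements~\cite{BCMMM25,KSSW25}; the graphical ones among them come from chordal graphs.
Most recently, M\"uhlherr and Poullot~\cite{MP26} proved that for unions of internally disjoint paths between two vertices, $\Gamma_G$ is Hamiltonian if and only if $|E|$ is odd.
They also found ways of attaching paths to a graph that preserve Hamiltonicity.

These constructions rely on simplicial vertices or on vertices of small degree, and almost all graphs have neither.
For arbitrary~$G$, Pruesse and Ruskey~\cite{PR95} showed that the prism over~$\Gamma_G$ is Hamiltonian, which gives a listing with up to two flips per step.
On the negative side, Naatz~\cite{Naa00} showed that if some edges are oriented in advance, then equal partition classes do not even guarantee a Hamilton path.

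\subsection{Our results}

\subsubsection{Hamilton cycles and longest cycles}

Our main result determines the length of a longest cycle in~$\Gamma_G$ whenever $G$ has no large independent set.

\begin{theorem}
\label{thm:main}
There is an $n_0$ such that the following holds for every graph~$G$ with $n\geq n_0$ vertices and $\alpha(G)\leq n^{1/7}$.
A longest cycle in~$\Gamma_G$ has exactly $a(G)-\sigma(G)$ vertices.
In particular, $\Gamma_G$ has a Hamilton cycle if and only if $\sigma(G)=0$, and it has one whenever $G$ has an odd number of edges.
\end{theorem}

The proof also shows that $\sigma(G)\leq 2^{-\lfloor n^{2/7}/40\rfloor}a(G)$, so the cycle always misses a tiny fraction of the orientations at most.
The random graph~$G(n,p)$ has independence number $O(p^{-1}\log n)$ with high probability, and half of all graphs on~$[n]$ have an odd number of edges.
This gives the following.

\begin{corollary}
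\label{cor:random}
For $p\geq n^{-1/8}$, the graph $G=G(n,p)$ satisfies the conclusions of Theorem~\ref{thm:main} with probability $1-o(1)$.
In particular, almost all graphs with an odd number of edges, and hence at least a $(1/2-o(1))$-fraction of all graphs, have a Hamiltonian zonotope.
\end{corollary}

To our knowledge, no earlier result covered a positive fraction of all graphs.
The condition $\sigma(G)=0$ cannot be dropped, even if $\alpha(G)=2$; see Section~\ref{sec:example}.

\subsubsection{Edge expansion}

For $U\seq\AO_G$, let $\partial U$ be the set of edges of~$\Gamma_G$ with exactly one end in~$U$.
The following bound is the key to Theorem~\ref{thm:main}, and it holds for all graphs.

\begin{theorem}
\label{thm:exp}
For every $\eta>0$ there is a constant~$C$ such that for every graph~$G$ with $n$ vertices and $\alpha(G)\leq\alpha$, and for every $U\seq\AO_G$, we have
\[
|\partial U|\geq \exp(-C\alpha n^\eta)\cdot\min\{|U|,|\AO_G\setminus U|\}.
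\]
\end{theorem}

The factor~$\alpha$ in the exponent is needed.
If $G$ consists of an edge~$uv$ and $\alpha$ common neighbors of~$u$ and~$v$, then flipping~$uv$ joins two halves of size~$3^\alpha$ by only $2^\alpha$ edges.
For other recent work on isoperimetry in region graphs of arrangements, see~\cite{Mar26}.

\subsubsection{What remains open}

We do not solve the problem of Savage, Squire, and West for all graphs.
Our method does not apply to bipartite graphs or to graphs of bounded degree, and it does not yield an efficient generation algorithm.
We have not tried to optimize the exponent~$1/7$.

\begin{open}
Is $\Gamma_G$ Hamiltonian for every graph~$G$ with at least two edges and $\sigma(G)=0$?
\end{open}

\begin{open}
Is $\sigma(G)\neq 0$ for almost all graphs with an even number of edges?
\end{open}

\subsection{Outline of the proof}

In Section~\ref{sec:grids} we partition~$\Gamma_G$ into large grids.
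In each grid, the numbers of positive and negative vertices differ by at most one.
These surpluses have to be transported through the flip graph until they cancel, which is possible if no bottleneck is too narrow compared to the size of a grid.

In Section~\ref{sec:exp} we rule out such bottlenecks by proving Theorem~\ref{thm:exp}.
We cut an orientation into layers and repeatedly resample two of them.
The layerings are the vertices of an affine hyperplane arrangement, and a theorem of Adiprasito, Huh, and Katz~\cite{AHK18} implies that this process mixes rapidly.
The idea of reading off a spectral gap from a quadratic form with one positive eigenvalue is taken from Anari, Liu, Oveis Gharan, and Vinzant~\cite{ALOV24}; see also Leake, Lindberg, and Oveis Gharan~\cite{LLO25} for walks on chains in lattices.

In Section~\ref{sec:cycle} we use a network flow to choose a sparse set of edges between the grids, and we complete it inside the grids to a single cycle.

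\section{Partitions into grids}
\label{sec:grids}

In this section we show that the flip graph, and certain subgraphs of it, can be partitioned into grids of large dimension (Lemma~\ref{lem:grids} below).

\subsection{Preliminaries}

We view an acyclic orientation as a poset, with $u\preceq v$ if there is a directed path from~$u$ to~$v$.
An arc $u\to v$ is flippable if and only if there is no other directed path from~$u$ to~$v$.
A \emph{down-set} is a set of vertices that no arc enters.
It is determined by its maximal elements, which form an independent set.
So if $\alpha(G)\leq\alpha$, then
\begin{equation}
\label{eq:downsets}
\text{every $D\in\AO_G$ has at most $(n+1)^\alpha$ down-sets.}
\end{equation}

Let $T_1,\ldots,T_r$ be disjoint vertex sets, and let $D_i\in\AO_{G[T_i]}$.
The \emph{concatenation} $D_1\circ\cdots\circ D_r$ is the acyclic orientation that extends all~$D_i$ and directs the edges between $T_i$ and~$T_j$ towards~$T_j$ for $i<j$.
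For fixed sets~$T_i$, the concatenations induce a copy of the Cartesian product of the flip graphs~$\Gamma_{G[T_i]}$.
We identify a set of orientations with the subgraph of the flip graph that it induces.

A \emph{grid} of \emph{dimension}~$d$ is a Cartesian product of $d$ paths, each with two or three vertices.
Its $2^d$ \emph{corners} are the vertices all of whose coordinates are ends of these paths.
By the usual zigzag construction, every corner is the start of a Hamilton path.
In particular, $|\eps(X)|\leq 1$ for every grid~$X$ in~$\Gamma_G$.
A \emph{partition into grids} is a spanning subgraph whose components are grids.

In Sections~\ref{sec:peel}, \ref{sec:match}, and~\ref{sec:cycle} we assume that $n$ is sufficiently large and that $\alpha(G)\leq\alpha$, and we fix
\[
\alpha:=\lfloor n^{1/7}\rfloor \qquad\text{and}\qquad k:=\lfloor n^{2/7}/40\rfloor .
\]

\subsection{Peeling by in-degrees}
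\label{sec:peel}

For vertex sets $S$ and~$A$, let $\Omega(S,A)$ be the set of acyclic orientations of~$G[S]$ all of whose sources lie in~$A$.
Let $\Lambda(S,A)\seq\Omega(S,A)$ consist of those in which every in-degree is at most~$2\alpha$.
Note that $\AO_{G[S]}=\Omega(S,S)$.

\begin{lemma}
\label{lem:peel}
The set $\Omega(S,A)$ can be partitioned into sets of the form $\Lambda(T_1,A_1)\circ\cdots\circ\Lambda(T_J,A_J)$, where $T_1,\ldots,T_J$ is a partition of~$S$ with $|T_i|\leq 3\alpha^2$ for all~$i$ and $|T_i|>2\alpha$ for all $i<J$.
\end{lemma}

\begin{proof}
For $D\in\Omega(S,A)$, consider the down-sets all of whose vertices have in-degree at most~$2\alpha$.
They are closed under unions, so there is a largest one, $T(D)$.
It contains the first $2\alpha+1$ vertices of any linear extension, or else it equals~$S$.
Coloring greedily along a linear extension shows that $G[T(D)]$ is $(2\alpha+1)$-colorable, so $|T(D)|\leq(2\alpha+1)\alpha\leq 3\alpha^2$.

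Fix $T\seq S$, and let $A'$ be the set of vertices in~$S\setminus T$ with more than $2\alpha$ neighbors in~$T$.
A down-set~$T$ with in-degrees at most~$2\alpha$ is the largest one if and only if every source of $D-T$ lies in~$A'$.
In this case, every source of~$D$ lies in~$T$.
Hence the orientations $D\in\Omega(S,A)$ with $T(D)=T$ are precisely those in $\Lambda(T,A)\circ\Omega(S\setminus T,A')$.
The lemma follows by induction on~$|S|$.
\end{proof}

\begin{lemma}
\label{lem:degrees}
If $2\alpha<|T|\leq 3\alpha^2$, then every vertex of the graph~$\Lambda(T,A)$ has degree at least~$1$ and at most~$6\alpha^3$.
\end{lemma}

\begin{proof}
Let $D\in\Lambda(T,A)$.
It has at most $2\alpha|T|\leq 6\alpha^3$ arcs, which proves the upper bound.
A forest with more than $2\alpha$ vertices has an independent set of size more than~$\alpha$.
So $G[T]$ contains a cycle, and $D$ has a vertex of in-degree at least~2.
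Let $v$ be a minimal such vertex, and let $u$ be maximal among the in-neighbors of~$v$.
Then the arc $u\to v$ is flippable, and $u$ has in-degree at most~1.
After the flip, $u$ has in-degree at most $2\leq 2\alpha$, and neither $u$ nor~$v$ is a source.
Hence the new orientation lies in~$\Lambda(T,A)$.
\end{proof}

We use the following theorem of Akiyama, Avis, and Era~\cite{AAE80}.
A graph~$H$ can be partitioned into paths with two or three vertices if and only if $H-Y$ has at most $2|Y|$ isolated vertices for every vertex set~$Y$.

\begin{lemma}
\label{lem:paths}
Let $H$ be a Cartesian product of $r$ bipartite graphs in which all degrees are between $1$ and~$r$.
Then $H$ can be partitioned into paths with two or three vertices.
\end{lemma}

\begin{proof}
By K\H{o}nig's theorem, the edges of each factor split into $r$ matchings.
Choose one of them uniformly at random, independently for each factor.
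Match every vertex of~$H$ along the first coordinate in which it is covered by the chosen matching, if there is one.
This is a matching of~$H$, and it covers each vertex with probability at least $1-(1-1/r)^r>1/2$.
If $I$ is the set of isolated vertices of $H-Y$, then some outcome covers at least half of~$I$.
The partners of these vertices lie in~$Y$, so $|I|\leq 2|Y|$.
\end{proof}

\begin{lemma}
\label{lem:grids}
If $|S|\geq(n-1)/2$, then $\Omega(S,A)$ has a partition into grids of dimension~$k$.
\end{lemma}

\begin{proof}
Consider one of the products from Lemma~\ref{lem:peel}, and put $r:=6\alpha^3$.
It has $J\geq(n-1)/(6\alpha^2)$ factors, so $J-1\geq kr$.
Form $k$ disjoint groups of $r$ factors among the first $J-1$.
By Lemmas~\ref{lem:degrees} and~\ref{lem:paths}, the product of each group can be partitioned into paths with two or three vertices.
Choosing one path for each group and one vertex for each remaining factor, in all possible ways, gives the grids.
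\end{proof}

\subsection{Matchings through prescribed flips}
\label{sec:match}

For $e\in E$, an \emph{$e$-flip} is an edge of~$\Gamma_G$ whose ends differ in the orientation of~$e$.

\begin{lemma}
\label{lem:match}
For every $e\in E$ there is a random matching in~$\Gamma_G$ that always contains all $e$-flips, and that misses each vertex with probability at most~$2^{-k}$.
\end{lemma}

\begin{proof}
The $e$-flips form a matching that covers the orientations in which $e$ is flippable.
We claim that the remaining orientations can be partitioned into grids of dimension~$k$.
Consider those in which $e$ is directed as $u\to v$; the other direction is symmetric.
Classify them by the set~$S$ of vertices other than~$u$ that are reachable from~$u$, and put $R:=[n]\setminus(S\cup\{u\})$.
The arc $u\to v$ is not flippable if and only if $v$ is not a source within~$S$.
So the class of~$S$ is
\[
\Omega(R,R)\circ u\circ\Omega(S,N(u)\setminus\{v\}),
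\]
where $N(u)$ is the neighborhood of~$u$.
One of $R$ and~$S$ has size at least $(n-1)/2$, so the claim follows from Lemma~\ref{lem:grids}.

In every grid of even order, take a perfect matching.
In every grid of odd order, choose one of the $2^k$ corners uniformly at random, and match all other vertices along a Hamilton path starting there.
\end{proof}

\subsection{An unbalanced example}
\label{sec:example}

The following example is not needed later.
We show that the complete multipartite graph~$G$ with $r$ parts of size~2 has $\sigma(G)=r!$.

Take variables~$y_v$ with $y_v^2=0$ that anticommute for adjacent vertices and commute otherwise.
Multiplying them along a linear extension of~$D$ gives $\eps(D)y_1\cdots y_n$.
By inclusion-exclusion over the sources, as in~\cite{CF69}, $\eps(\AO_G)$ is the coefficient of $y_1\cdots y_n$ in the inverse of $\sum_I(-1)^{|I|}\prod_{v\in I}y_v$, where $I$ ranges over the independent sets.
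For our graph this sum is $1-Y+Z$, where $Y:=\sum_v y_v$, and $Z$ is the sum of $y_uy_v$ over all parts~$\{u,v\}$.
As $Z$ is central and $Y^2=2Z$, the inverse is $(1+Y+Z)/(1+Z^2)$.
Its part of top degree is $\pm Z^r=\pm r!\,y_1\cdots y_n$.

\section{Edge expansion}
\label{sec:exp}

In this section we prove Theorem~\ref{thm:exp}.
Here $G$ is any graph with $n\geq 2$ vertices and $\alpha(G)\leq\alpha$.

\subsection{Points and lines of an arrangement}

Let $\cA$ be a finite set of affine hyperplanes in~$\RR^n$ whose normals span~$\RR^n$.
Its \emph{points} and \emph{lines} are the intersections of hyperplanes that have dimension 0 and~1, respectively.
For a nonempty intersection~$F$, let $\mu(F)$ be the absolute value of the M\"obius function from~$\RR^n$ to~$F$ in the intersection poset.
By Weisner's theorem (see~\cite{Sta07}), for every $H\in\cA$ containing~$F$ we have $\mu(F)=\sum\mu(F')$, summed over the intersections $F'\supset F$ with $\dim F'=\dim F+1$ and $F'\not\seq H$.

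Apply this to $n$ hyperplanes that intersect exactly in a point~$p$.
No line lies in all of them, so
\begin{equation}
\label{eq:weisner}
\sum_{\ell\ni p}\mu(\ell)\leq n\mu(p).
\end{equation}

We recall what we need from~\cite{AHK18}.
The \emph{Chow ring} of a loopless matroid of rank $n+1$ is generated over~$\RR$ by variables~$x_F$, one for each nonempty proper flat.
The relations are that $x_Fx_{F'}=0$ for incomparable flats, and that $\sum_{F\ni e}x_F$ does not depend on the element~$e$.
Consequently, $\beta:=\sum_{F\not\ni e}x_F$ does not depend on~$e$ either.
There is a linear form~$\deg$ on the part of degree~$n$ that takes the value~1 on the product of the variables of every maximal chain.
Let $c$ be a strictly submodular function that vanishes on the empty set and on the ground set, and put $\xi:=\sum_F c(F)x_F$.
By~\cite[Thm.~1.4]{AHK18}, the form $(y,y')\mapsto\deg(yy'\xi^{n-2})$ on elements of degree~1 has exactly one positive eigenvalue.

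The element~$\beta$ arises from the submodular function that is~1 on the nonempty sets avoiding~$e$ and~0 otherwise.
Adding a small multiple of $I\mapsto|I|\cdot|I^c|$ makes this function strictly submodular.
Passing to the limit shows that
\begin{equation}
\label{eq:HR}
Q(y,y'):=\deg(yy'\beta^{n-2})\quad\text{has at most one positive eigenvalue.}
\end{equation}

\begin{lemma}
\label{lem:poincare}
Let $z$ be a real function on the points and lines of~$\cA$ with $\sum_p\mu(p)z_p=0$.
Then
\[
\sum_p\mu(p)z_p^2\leq\sum_\ell\mu(\ell)\sum_{p\in\ell}(z_p-z_\ell)^2 .
\]
\end{lemma}

\begin{proof}
Consider the matroid of the cone over~$\cA$.
It has rank~$n+1$, and its elements are the hyperplanes of~$\cA$ and the hyperplane~$\infty$ at infinity.
Its flats avoiding~$\infty$ correspond to the nonempty intersections of~$\cA$, with lines of rank $n-1$ and points of rank~$n$.

Order the ground set arbitrarily.
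To multiply a chain monomial by~$\beta$, expand~$\beta$ with $e$ the least element of the smallest flat in the chain.
Only flats strictly below the chain survive.
As in~\cite[Sec.~9]{AHK18}, this gives
\[
x_F\beta^i=\sum x_{F_1}\cdots x_{F_i}x_F,
\]
summed over all chains of flats $\emptyset\neq F_1\subsetneq\cdots\subsetneq F_i\subsetneq F$ with $\min F_1>\cdots>\min F_i>\min F$.
If $i$ is at least the rank of~$F$, then there is no such chain.
If $i$ is one less than the rank, then there are $\mu(F)$ such chains, by Weisner's theorem and induction.

In particular, $x_F$ lies in the kernel of~$Q$ if $F$ has rank at most $n-2$.
Expanding~$\beta$ with $e=\infty$, we see that modulo this kernel $\beta$ equals $\mathbf{1}:=\sum_p x_p+\sum_\ell x_\ell$.
It follows that
\[
Q(x_p,\mathbf{1})=\mu(p),\qquad Q(x_\ell,\mathbf{1})=0,\qquad Q(x_\ell,x_p)=\mu(\ell)\ \text{ for $p\in\ell$}.
\]
All other pairs of distinct points and lines are incomparable, so $Q$ vanishes on them.
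We thus know the row sums and the off-diagonal entries of~$Q$ on these variables.
For $y:=\sum_p z_px_p+\sum_\ell z_\ell x_\ell$ they give
\[
Q(y,y)=\sum_p\mu(p)z_p^2-\sum_\ell\mu(\ell)\sum_{p\in\ell}(z_p-z_\ell)^2 .
\]
As $Q(\mathbf{1},\mathbf{1})>0$ and $Q(y,\mathbf{1})=0$, we obtain $Q(y,y)\leq 0$ from~\eqref{eq:HR}.
\end{proof}

\subsection{A random walk on layerings}

Fix an integer~$\theta$ with $2\leq\theta\leq n$.
A \emph{layering} is a map $x:[n]\to[\theta]$.
Its \emph{layers} are the possibly empty sets $T_i:=x^{-1}(i)$, and its \emph{weight} is $w(x):=\prod_i a(G[T_i])$.
Let $\pi$ be the probability distribution proportional to~$w$.

In one step of the \emph{layer walk}, we choose a pair $i<j$ uniformly at random, and we resample $T_i$ and~$T_j$ according to~$\pi$, conditioned on the other layers.
Let $P_{ij}$ be the corresponding conditional expectation, which is an orthogonal projection in~$L^2(\pi)$.
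The transition operator~$P$ of the walk is the average of the~$P_{ij}$, so it is self-adjoint and positive semidefinite.

\begin{lemma}
\label{lem:mix}
The layer walk has spectral gap at least~$n^{-2}$.
After $n^4$ steps from any start, its total variation distance from~$\pi$ is at most $n^ne^{-n^2}$.
\end{lemma}

\begin{proof}
Let $\cA$ consist of the hyperplanes $x_u=x_v$ for $uv\in E$, and $x_v=i$ for $v\in[n]$ and $i\in[\theta]$.
Its points are exactly the layerings.
The matroid of the hyperplanes through~$x$ is the direct sum of the graphic matroids of the graphs obtained from~$G[T_i]$ by adding a dominating vertex.
Such a graph has chromatic polynomial $q\chi_{G[T_i]}(q-1)$, whose linear coefficient is $\pm a(G[T_i])$ by~\cite{Sta73}.
Hence $\mu(x)=w(x)$.

On a line~$\ell$, the coordinates in some set~$B$ are equal and free, and all others are fixed.
So $\ell$ contains $\theta$ points $\ell_1,\ldots,\ell_\theta$, where $\ell_i$ has $B$ in its $i$th layer.

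Let $g$ be a function on layerings with mean~0 under~$\pi$, and put $g_{ij}:=g-P_{ij}g$.
The function~$P_{ij}g$ takes the same value at $\ell_i$ and~$\ell_j$.
Apply Lemma~\ref{lem:poincare} with $z_x:=g(x)$, and with $z_\ell$ the average of $g(\ell_1),\ldots,g(\ell_\theta)$.
Together with~\eqref{eq:weisner} this gives
\begin{align*}
\sum_x w(x)g(x)^2
&\leq\frac{1}{\theta}\sum_{i<j}\sum_\ell\mu(\ell)\big(g(\ell_i)-g(\ell_j)\big)^2 \\
&\leq\frac{2}{\theta}\sum_{i<j}\sum_\ell\mu(\ell)\big(g_{ij}(\ell_i)^2+g_{ij}(\ell_j)^2\big)
\leq\frac{2n}{\theta}\sum_{i<j}\sum_x w(x)g_{ij}(x)^2 .
\end{align*}
In other words, $\langle g,g\rangle\leq n(\theta-1)\langle g,g-Pg\rangle$, which proves the bound on the gap.
Every layering has probability at least $1/(\theta^nn!)\geq n^{-2n}$.
So by the standard spectral bound (see~\cite[Ch.~12]{LP17}), the distance after $\tau$ steps is at most $n^n(1-n^{-2})^\tau$.
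\end{proof}

\subsection{The layers stay small}

\begin{lemma}
\label{lem:split}
Let $S$ be a set of $s$ vertices, and choose $T\seq S$ with probability proportional to $a(G[T])\,a(G[S\setminus T])$.
Then for every $q\geq 2$ we have $\EE\big[|T|^q+|S\setminus T|^q\big]\leq\frac{5}{6}s^q+1$.
\end{lemma}

\begin{proof}
We may assume $s\geq 2$.
The set~$T$ is distributed as in a uniformly random triple $(T,D_1,D_2)$ with $D_1\in\AO_{G[T]}$ and $D_2\in\AO_{G[S\setminus T]}$.
Fix distinct $u,v\in S$.

Consider the triples with $u,v\in T$ and $v\not\preceq u$ in~$D_1$.
Let $Y$ be the set of vertices reachable from~$v$ in~$D_1$, including~$v$.
Map the triple to $(T\setminus Y,\,D_1-Y,\,D_2\circ D_1[Y])$, in which $u$ is in the first part and $v$ is in the second.
This map is injective, as $Y$ is the set of vertices reachable from~$v$ in $D_2\circ D_1[Y]$, and $D_1=(D_1-Y)\circ D_1[Y]$.

Exchanging the roles of $u$ and~$v$, we see that the probability of $u,v\in T$ is at most the probability that $T$ separates $u$ and~$v$.
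By symmetry, the same holds for the probability of $u,v\notin T$.
So $T$ separates $u$ and~$v$ with probability at least~$1/3$.
Summing over all ordered pairs gives $\EE[2|T||S\setminus T|]\geq s(s-1)/3\geq s^2/6$, i.e., $\EE[|T|^2+|S\setminus T|^2]\leq\frac{5}{6}s^2$.
Finally, $|T|^q+|S\setminus T|^q\leq s^{q-2}(|T|^2+|S\setminus T|^2)$.
\end{proof}

\begin{lemma}
\label{lem:small}
Let $q\geq 2$ be an integer, and start the layer walk with layers of size at most $\lceil n/\theta\rceil$.
After any given number of steps, the probability that some layer is larger than~$n/4$ is at most $6\theta(96\cdot 2^q/\theta)^q$.
\end{lemma}

\begin{proof}
Write $s_i:=|T_i|$, $\Psi:=\sum_i s_i^q$, and $b:=24\cdot 2^qn/\theta$.
We have
\[
(s_i+s_j)^q\leq s_i^q+s_j^q+2^q(s_i^{q-1}s_j+s_is_j^{q-1}).
\]
Apply Lemma~\ref{lem:split} to $T_i\cup T_j$, and average over the $\binom{\theta}{2}\geq\theta^2/4$ pairs.
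This shows that the expected change of~$\Psi$ in one step is at most
\[
-\frac{\Psi}{3\theta}+\frac{b}{6\theta}\sum_i s_i^{q-1}+1\leq-\frac{\Psi}{6\theta}+b^q,
\]
where we used $bs_i^{q-1}\leq s_i^q+b^q$.
Initially $\Psi\leq\theta b^q$, so by induction $\EE\Psi\leq 6\theta b^q$ at all times.
The lemma follows from Markov's inequality.
\end{proof}

\subsection{From layerings to flips}

A \emph{layered orientation} is a sequence $(D_1,\ldots,D_\theta)$ of acyclic orientations of the layers of some layering.
It \emph{represents} the orientation $D_1\circ\cdots\circ D_\theta$.
A layering~$x$ underlies exactly $w(x)$ layered orientations.
By~\eqref{eq:downsets}, every $D\in\AO_G$ has at most $(n+1)^{\alpha\theta}$ representations.

For $i\in[\theta-1]$, an \emph{$i$-class} consists of all layered orientations that agree in the entries other than $i$ and~$i+1$.
An \emph{operation at~$i$} is a random transition that acts on each $i$-class by a doubly stochastic matrix.
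We use three kinds of operations:
\begin{enumerate}[label=(\roman*),leftmargin=8mm,noitemsep]
\item swap the entries $i$ and~$i+1$;
\item move to a uniformly random member of the $i$-class;
\item resample one of the two entries uniformly, keeping its vertex set.
\end{enumerate}

A step of the layer walk with the pair $i<j$ can be carried out with at most $2\theta$ operations.
We move entry~$j$ to position~$i+1$ by swaps, apply~(ii) at~$i$, and undo the swaps.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We may assume $\eta\leq 1$.
Put $h(n):=\exp(-C\alpha n^\eta)$.
As flip graphs are connected, we can choose $C\geq 1$ so that the theorem holds for all $n$ below any given bound depending on~$\eta$.
For larger~$n$ we proceed by induction, with $\theta:=\lceil n^{\eta/2}\rceil$ and $\tau:=n^4$.

Let $U$ be a nonempty proper subset of~$\AO_G$.
The statement is symmetric in $U$ and its complement.
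So we may assume that at most half of all layered orientations represent a member of~$U$.

Choose $D\in U$ uniformly at random, and take a representation of~$D$ whose layers have size at most $\lceil n/\theta\rceil$, by cutting a linear extension.
Carry out $\tau$ steps of the layer walk as described above, and then apply~(iii) to every entry.
This takes at most $3\theta\tau$ operations.
By Lemma~\ref{lem:mix}, the result is uniformly distributed on the layered orientations, up to an error of~$o(1)$ in total variation.
So with probability at least $1/2-o(1)$, some operation \emph{leaves}~$U$, i.e., it changes the represented orientation from a member of~$U$ to a non-member.

By Lemma~\ref{lem:small} with $q:=\lceil 10/\eta\rceil+1$, the probability that some layer ever becomes larger than~$n/4$ is $O(\tau\theta^{1-q})=o(1)$.
Call an $i$-class \emph{small} if $|T_i\cup T_{i+1}|\leq n/2$.
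We conclude that with probability at least~$1/3$, some operation leaves~$U$ within a small class.

We now bound this probability from above.
Condition on the sequence of pairs chosen by the walk, so that the sequence of operations is fixed.
Initially, every layered orientation has probability at most~$1/|U|$.
As the operations are doubly stochastic, this remains true throughout.

Consider an operation at~$i$ and a small $i$-class~$\cK$.
The orientations represented in~$\cK$ induce a copy~$\Phi$ of the flip graph of $G[T_i\cup T_{i+1}]$.
By~\eqref{eq:downsets}, each of them is represented at most $(n+1)^\alpha$ times in~$\cK$.
A doubly stochastic matrix moves total weight at most $\min\{|Y|,|\cK\setminus Y|\}$ out of any set $Y\seq\cK$.
So the probability that this operation leaves~$U$ within~$\cK$ is at most
\[
\frac{(n+1)^\alpha}{|U|}\min\{|\Phi\cap U|,|\Phi\setminus U|\}\leq\frac{(n+1)^\alpha}{|U|}\cdot\frac{|\partial U\cap E(\Phi)|}{h(n/2)},
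\]
by the induction hypothesis.
Every edge of~$\Gamma_G$ lies in~$\Phi$ for at most $(n+1)^{\alpha\theta}$ of the $i$-classes.
Summing over all small classes and all operations gives
\[
\frac{1}{3}\leq 3\theta\tau\,(n+1)^{\alpha(\theta+1)}\,\frac{|\partial U|}{h(n/2)\,|U|}.
\]
For large~$n$ we have $9\theta\tau(n+1)^{\alpha(\theta+1)}\leq\exp\big((1-2^{-\eta})\alpha n^\eta\big)\leq h(n/2)/h(n)$.
Hence $|\partial U|\geq h(n)|U|$, as required.
\end{proof}

\section{Construction of the cycle}
\label{sec:cycle}

In this section we prove Theorem~\ref{thm:main}.
We return to the parameters $\alpha$ and~$k$ from Section~\ref{sec:grids}, and we put
\[
K:=2^k,\qquad \lambda:=\exp(n^{1/5}),\qquad j:=\lceil 7\log_2\lambda\rceil .
\]
For large~$n$, the number~$\lambda$ exceeds any fixed power of~$n$, and $K$ exceeds any fixed power of~$\lambda$.

\subsection{Grids, slices, and links}

Partition~$\Gamma_G$ into grids of dimension~$k$ by Lemma~\ref{lem:grids}.
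As long as some grid has at least $3K$ vertices, split it by fixing one coordinate.
This yields a partition~$\cX$ into grids~$X$ with $K\leq|X|<3K$, each of dimension at least $k/2\geq 3j$.
Note that $\sigma(G)\leq|\cX|\leq a(G)/K$.

Write each $X\in\cX$ as a product $X_1\times X_2\times X_3$ of grids, where $X_1$ and~$X_2$ have dimension~$j$.
The sets $X_1\times X_2\times\{y\}$ with $y\in X_3$ are the \emph{slices} of~$X$.
A slice has at most $9^j\leq\lambda^{23}$ vertices.

A \emph{link} is an edge of~$\Gamma_G$ between two different grids.
We direct it from its positive end to its negative end, so that the links form a directed multigraph on~$\cX$.
Each grid is incident with at most $3K|E|\leq\lambda K$ links.
For $\cU\seq\cX$ we put $s(\cU):=\min\{|\cU|,|\cX\setminus\cU|\}$.

\begin{lemma}
\label{lem:cuts}
For every $\cU\seq\cX$, at least $s(\cU)K/\lambda$ links leave~$\cU$.
\end{lemma}

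\begin{proof}
Let $s:=s(\cU)$, and let $U$ be the union of the $s$ grids on the smaller side of the cut.
Let $b^+$ and~$b^-$ count the edges of~$\partial U$ whose end in~$U$ is positive or negative, respectively.
It suffices to show that $b:=\min\{b^+,b^-\}\geq sK/\lambda$.

Fix $e\in E$.
By Lemma~\ref{lem:match}, some matching contains all $e$-flips and misses at most $|U|/K\leq 3s$ vertices of~$U$.
Suppose that it has $m^+$ and~$m^-$ edges in~$\partial U$ of the two kinds.
Its edges inside~$U$ contribute~0 to~$\eps(U)$, so $|m^+-m^-|\leq|\eps(U)|+3s\leq 4s$.
Hence $\partial U$ contains at most $m^++m^-\leq 2b+4s$ of the $e$-flips.

Summing over~$e$ and applying Theorem~\ref{thm:exp} with $\eta=1/20$, we obtain
\[
n^2(2b+4s)\geq|\partial U|\geq\exp(-Cn^{1/7+1/20})\,Ks .
\]
As $1/7+1/20<1/5$, this proves the lemma.
\end{proof}

\subsection{Selection of links}

Two distinct links \emph{conflict} if some slice contains an end of each.
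A link conflicts with at most~$\lambda^{24}$ others.

\begin{lemma}
\label{lem:sample}
There is a set of pairwise non-conflicting links, each colored red or blue, such that
\begin{enumerate}[label=(\roman*),leftmargin=8mm,noitemsep]
\item every grid is incident with at most $2\lambda^3$ red links and at most $2\lambda^6$ blue links;
\item for every nonempty $\cU\subsetneq\cX$, at least one red link and at least $\lambda^4s(\cU)/4$ blue links leave~$\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Independently for each link, color it red with probability~$\lambda^2/K$, blue with probability~$\lambda^5/K$, and leave it uncolored otherwise.
Fix an order of the links, and call a link \emph{blocked} if it conflicts with an earlier colored link.
We keep the colored links that are not blocked.
No two of them conflict.

There are at most~$n!$ grids, and $\lambda$ is much larger than $n\log n$.
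So by the Chernoff bound, (i) holds with probability $1-o(1)$.
For a grid~$X$, at most $\lambda^{25}K$ links conflict with a link at~$X$.
With probability $1-o(1)$, for every~$X$ at most $4\lambda^{30}$ of them are colored.
In this case, at most $4\lambda^{54}$ links at each grid are blocked.

Fix~$\cU$ with $s:=s(\cU)\geq 1$, and let $\cE$ be the set of links leaving~$\cU$.
In the case just described, at most $4\lambda^{54}s$ links in~$\cE$ are blocked.
By Lemma~\ref{lem:cuts}, at least $m:=\lceil sK/(2\lambda)\rceil$ are then not blocked.
Whether a link is blocked depends only on earlier links.
So if we expose the colors in order, the first $m$ unblocked links of~$\cE$ receive independent colors with the original distribution (add dummy links if there are fewer than~$m$).
With probability at least $1-2\exp(-\lambda s/16)$, at least $\lambda s/4$ of them are red and at least $\lambda^4s/4$ are blue.
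There are at most $2(n!)^s$ sets~$\cU$ with $s(\cU)=s$, so a union bound proves~(ii).
\end{proof}

The numbers $\eps(X)\in\{-1,0,1\}$ for $X\in\cX$ add up to~$\pm\sigma(G)$.
We can therefore choose $\sigma(G)$ \emph{special} grids, all with the same nonzero value of~$\eps$, such that the values of the other grids add up to~0.
Put $t(X):=0$ if $X$ is special, and $t(X):=\eps(X)$ otherwise.

\begin{lemma}
\label{lem:flow}
There is a set~$M$ of pairwise non-conflicting links that connects all grids, such that for every $X\in\cX$ the set~$Z_X$ of ends of~$M$ in~$X$ satisfies $|Z_X|<2^j$ and $\eps(Z_X)=2t(X)$.
\end{lemma}

\begin{proof}
We take all red links from Lemma~\ref{lem:sample}, which already connect all grids, and some of the blue links.
Then $|Z_X|\leq 2\lambda^3+2\lambda^6<2^j$.
Note that $\eps(Z_X)$ is the out-degree minus the in-degree of~$X$ in~$M$.
So the chosen blue links must have a prescribed net out-degree~$d(X)$ at each grid, where $|d(X)|\leq 2\lambda^3+2$ and $\sum_X d(X)=0$.

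By Gale's theorem~\cite{Gal57} and the integrality of network flows, such a choice exists if for every~$\cU$ the sum $\sum_{X\in\cU}d(X)$ is at most the number of blue links leaving~$\cU$.
This sum is at most $(2\lambda^3+2)s(\cU)\leq\lambda^4s(\cU)/4$, so the condition holds.
\end{proof}

\subsection{Covering a single grid}

A \emph{switch} of a subgraph~$F$ of~$\Gamma_G$ is a pair of edges of~$F$ that are opposite in a 4-cycle of~$\Gamma_G$.
We say that $F$ is \emph{connected up to switches} if it has a family of switches, no two sharing an edge, such that $F$ becomes connected when the two edges of each switch are identified.

We use a theorem of Itai, Papadimitriou, and Szwarcfiter~\cite{IPS82} on the product of two paths with at least four vertices each.
If the product has even order, then it has a Hamilton path between any two vertices in different partition classes.
If it has odd order, then it has one between any two vertices of the larger class.

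\begin{lemma}
\label{lem:box}
Let $X\in\cX$, and let $Z\seq X$ be a set with at most one vertex in each slice, $|Z|<2^j$, and $\eps(Z)=2t(X)$.
Then $X$ has a subgraph~$F$ that is connected up to switches, in which the vertices of~$Z$ have degree~$1$ and all other vertices have degree~$2$.
It contains all vertices of~$X$, except for one vertex outside~$Z$ if $X$ is special.
\end{lemma}

\begin{proof}
Each of $X_1,X_2,X_3$ has at least $2^j>|Z|$ corners.
So it has a Hamilton path starting at a vertex that is not the projection of a vertex of~$Z$.
The product of these three paths is a spanning subgraph $[a]\times[b]\times[c]$ of~$X$, and no vertex of~$Z$ has a coordinate equal to~1.
The slices are the sets $[a]\times[b]\times\{y\}$.
We have $a,b\geq 2^j$ and $c\geq K/\lambda^{23}$, which is much larger than~$|Z|$.

Let $W\seq[a]\times[b]$ contain the points with first coordinate~1 if $a$ is odd, and those with second coordinate~1 if $b$ is odd.
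Then $W$ is empty or a path.
Cut the rest of $[a]\times[b]$ into $2\times 2$ \emph{tiles}.
Each tile determines a 4-cycle in each slice, which we call a \emph{square}, and the $c$ squares of a tile form a \emph{stack}.
The vertices not covered by squares form the \emph{rim} $W\times[c]$.
It is disjoint from~$Z$, and its signs add up to~$\eps(X)$.

Two squares are \emph{adjacent} if they are consecutive in a stack, or if they lie in the same slice and their tiles share a side.
Adjacent squares are joined by two parallel edges, so each of them has a negative vertex adjacent to a positive vertex of the other.

{\bf Step 1: Covering the rim.}
If the rim is empty, then $t(X)=\eps(X)=0$ and $X$ is not special, and we put $Z':=Z$.
Otherwise, choose two disjoint triples of consecutive slices that avoid~$Z$ and the first slice.
In the middle slice of each triple, choose a vertex of the rim that lies over the first or second vertex of the path~$W$.
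We are free to choose the signs of these two vertices.
So by~\cite{IPS82} we may assume that they are the ends of a Hamilton path of the rim.
If $X$ is special, delete one end of this path.

The signs along the resulting path add up to~$t(X)$, so its ends $z,z'$ satisfy $\eps(z)+\eps(z')=2t(X)$.
Both ends lie over one of the first three vertices of~$W$, so each has a neighbor in a square of its own slice.
Extend the path to these two neighbors, and let $Z'$ be obtained by adding them to~$Z$.

In both cases $\eps(Z')=0$, and the vertices of~$Z'$ lie in squares, in distinct slices other than the first.

{\bf Step 2: Covering the squares.}
Let $Z'$ have $q$ positive and $q$ negative vertices.
Consider the adjacency graph of the squares outside the first slice.
There are at least $4^{j-1}\geq q$ stacks.
So any set of fewer than $q$ squares misses the slice of some positive vertex of~$Z'$, the slice of some negative vertex of~$Z'$, and some stack.
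Hence it does not separate the squares of the positive vertices from those of the negative vertices.
By Menger's theorem, there are $q$ disjoint paths of squares that join the former to the latter.

We turn each of them into a path from a positive to a negative vertex of~$Z'$.
Enter each square at a positive vertex, traverse three of its edges, and leave it at a negative vertex.
This is possible because in a 4-cycle, any two vertices of opposite signs are the ends of a Hamilton path.
Let $F$ consist of these paths, the path from Step~1, and the 4-cycles of all unused squares.
Then $F$ has the required vertices and degrees.
It contains at least three sides of every square, and all four sides of every square in the first slice.

{\bf Step 3: Choosing the switches.}
Take a Hamilton path through the squares of the first slice, and for any two consecutive squares choose their facing sides as a switch.
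This uses at most two sides of each of these squares.

Now go through each stack, starting from the first slice.
For two consecutive squares, choose as a switch one of their four pairs of parallel sides that lies in~$F$ and has not been used.
At most three pairs are excluded.
At the start of the stack, two sides are used and at most one is missing from~$F$.
Later, one side is used and at most two are missing.

These switches connect all squares, and the rim is attached to the squares in~$F$.
\end{proof}

\subsection{Joining the cycles}

Combining Lemmas~\ref{lem:flow} and~\ref{lem:box} yields our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already seen that no cycle has more than $a(G)-\sigma(G)$ vertices.
Take $M$ from Lemma~\ref{lem:flow}, and apply Lemma~\ref{lem:box} to every grid~$X$ with $Z=Z_X$.
The union of~$M$ and the resulting subgraphs is 2-regular.
It has $a(G)-\sigma(G)$ vertices, as it misses one vertex in each special grid.
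As $M$ connects all grids, the union is connected up to switches.

Consider the switches one after the other.
If the two edges of a switch lie on different cycles, replace them by the other two edges of their 4-cycle.
This joins the two cycles into one, and it does not remove an edge of any other switch.
In the end, the four vertices of every switch lie on a common cycle.
Hence only one cycle remains, and the theorem is proved.
\end{proof}

\begin{thebibliography}{CHMMM22}

\bibitem[AAE80]{AAE80}
J.~Akiyama, D.~Avis, and H.~Era.
On a $\{1,2\}$-factor of a graph.
\emph{TRU Math.}, 16:97--102, 1980.

\bibitem[AHK18]{AHK18}
K.~Adiprasito, J.~Huh, and E.~Katz.
Hodge theory for combinatorial geometries.
\emph{Ann. of Math.}, 188:381--452, 2018.

\bibitem[ALOV24]{ALOV24}
N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant.
Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid.
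\emph{Ann. of Math.}, 199:259--299, 2024.

\bibitem[BCMMM25]{BCMMM25}
S.~Brenner, J.~Cardinal, T.~McConville, A.~Merino, and T.~M\"utze.
Combinatorial generation via permutation languages. VII. Supersolvable hyperplane arrangements.
arXiv:2507.14327, 2025.

\bibitem[CF69]{CF69}
P.~Cartier and D.~Foata.
\emph{Probl\`emes combinatoires de commutation et r\'earrangements}.
Lecture Notes in Math.~85, Springer, 1969.

\bibitem[CHMMM22]{CHMMM22}
J.~Cardinal, H.~P. Hoang, A.~Merino, O.~Mi\v{c}ka, and T.~M\"utze.
Combinatorial generation via permutation languages. V. Acyclic orientations.
arXiv:2212.03915, 2022.

\bibitem[Gal57]{Gal57}
D.~Gale.
A theorem on flows in networks.
\emph{Pacific J. Math.}, 7:1073--1082, 1957.

\bibitem[GZ83]{GZ83}
C.~Greene and T.~Zaslavsky.
On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs.
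\emph{Trans. Amer. Math. Soc.}, 280:97--126, 1983.

\bibitem[IPS82]{IPS82}
A.~Itai, C.~H. Papadimitriou, and J.~L. Szwarcfiter.
Hamilton paths in grid graphs.
\emph{SIAM J. Comput.}, 11:676--686, 1982.

\bibitem[KSSW25]{KSSW25}
V.~K\"orber, T.~Schnieders, J.~Stricker, and J.~Walizadeh.
Hamiltonian cycles in simplicial and supersolvable hyperplane arrangements.
arXiv:2508.14538, 2025.

\bibitem[LLO25]{LLO25}
J.~Leake, K.~Lindberg, and S.~Oveis Gharan.
Optimal trickle-down theorems for path complexes via $C$-Lorentzian polynomials with applications to sampling and log-concave sequences.
In \emph{Proc. FOCS 2025}, pages 1857--1870.

\bibitem[LP17]{LP17}
D.~A. Levin and Y.~Peres.
\emph{Markov chains and mixing times}.
Amer. Math. Soc., second edition, 2017.

\bibitem[Mar26]{Mar26}
T.~Marc.
Edge-isoperimetric inequalities in chamber graphs of hyperplane arrangements.
arXiv:2604.01061, 2026.

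\bibitem[MP26]{MP26}
L.~M\"uhlherr and G.~Poullot.
Hamiltonicity of graphs of acyclic orientations and acyclic polynomials.
arXiv:2609.02249, 2026.

\bibitem[M\"ut23]{Mut23}
T.~M\"utze.
Combinatorial Gray codes---an updated survey.
\emph{Electron. J. Combin.}, Dynamic Survey DS26, 2023.

\bibitem[Naa00]{Naa00}
M.~Naatz.
A note on a question of C.~D. Savage.
Technical Report 669-2000, TU Berlin, 2000.

\bibitem[PR95]{PR95}
G.~Pruesse and F.~Ruskey.
The prism of the acyclic orientation graph is Hamiltonian.
\emph{Electron. J. Combin.}, 2:R5, 1995.

\bibitem[SSW93]{SSW93}
C.~D. Savage, M.~B. Squire, and D.~B. West.
Gray code results for acyclic orientations.
\emph{Congr. Numer.}, 96:185--204, 1993.

\bibitem[Sta73]{Sta73}
R.~P. Stanley.
Acyclic orientations of graphs.
\emph{Discrete Math.}, 5:171--178, 1973.

\bibitem[Sta07]{Sta07}
R.~P. Stanley.
An introduction to hyperplane arrangements.
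In \emph{Geometric combinatorics}, pages 389--496. Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
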